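\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\KL{\mathrm{KL}}\def\one{\mathbf 1}
\newtheorem{Def}{Definition}\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}\newtheorem{Theo}{Theorem}\newtheorem{rem}{Remark}

\title{Optimal forecasting for volatility models without invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Volatility is usually forecast by running a Stochastic Recurrence Equation (SRE) on the data, and this requires an invertible model. We show that optimal density forecasting does not. For smooth stationary models in any dimension, we compare the Bayes mixture over the parameter and the initial state with the best forecast that knows the true parameter and the infinite past. The cumulative Kullback--Leibler regret is sublinear, and is controlled by the smallest singular value of the linearized SRE. For Nelson's EGARCH models of any order it is $O(\sqrt n)$, uniformly on compact sets of nondegenerate stationary parameters. It is $O(\log n)$ when no Lyapunov exponent vanishes, whatever their signs, and this order is then attained in polynomial time. For EGARCH(1,1) both orders are exact: the minimax regret is of order $\sqrt n$ if the parameter set meets the boundary of invertibility, and of order $\log n$ otherwise.
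\end{abstract}

\noindent{\bf AMS subject classifications:} Primary 62M20; secondary 60H25, 62C20, 62M10, 37H15.\\
{\bf Keywords:} Invertibility, volatility models, forecasting, minimax regret, exponential GARCH, stochastic recurrence equation, shadowing.

\section{Introduction}

The models of \citet{Engle} and \citet{Boll} owe much of their success to the fact that their volatility can be computed from past returns. For the non linear models that followed the EGARCH of \citet{Nelson}, this property, called invertibility, may fail. It is the basic hypothesis of the theory developed by \citet{SM}, \citet{WC} and \citet{W13}. Contraction or forgetting hypotheses play the same role for general observation-driven models in \citet{DDM} and \citet{BGKW}. We ask how well one can forecast when all such hypotheses are dropped.

Consider $X_t=\sigma_tZ_t$ with iid innovations $Z_t$. In the EGARCH(1,1) model, $h_t=\log\sigma_t^2$ satisfies the two equations
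\begin{align}
h_{t+1}&=\alpha+\beta h_t+\gamma Z_t+\delta|Z_t|,\label{eq:inn}\\
h_{t+1}&=\alpha+\beta h_t+(\gamma X_t+\delta|X_t|)e^{-h_t/2}.\label{eq:obs}
\end{align}
The first is stable when $|\beta|<1$, but only the second can be run on the data. Its Lyapunov exponent along the true volatility is
\begin{equation}\label{eq:lambda}
\lambda=\E\log|\beta-(\gamma Z_0+\delta|Z_0|)/2|.
\end{equation}
For $\delta\ge|\gamma|$, $\beta>0$ and regular innovations, \citet{Sorokin} proved that the recursion \eqref{eq:obs}, run at the true parameter, recovers $\sigma_t$ if $\lambda<0$ and fails if $\lambda>0$. \citet{WC} proposed, as a guiding principle, that the stability of the SRE driven by the observations is equivalent to the possibility of forecasting and inference. They noted that the Whittle estimator of \citet{Zaff} is an exception for inference. That estimator provides no forecast, since knowing the parameter does not stabilize \eqref{eq:obs}.

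In this paper the benchmark is the conditional law of $X_t$ given the whole past, under the true parameter. No forecast based on the observations does better, and in an invertible model this is the forecast that uses the true volatility. The regret of a forecast is its cumulative excess log loss over this benchmark. Theorem \ref{th:main} bounds the regret of the Bayes mixture in a general model, assuming only stationarity, a density for the state, and smoothness near the true trajectory. Theorem \ref{th:eg} gives uniform rates for EGARCH models of any order, with no sign constraint on the coefficients. For EGARCH(1,1), Theorem \ref{th:low} shows that these rates cannot be improved:
\begin{center}
\begin{tabular}{|lll|}\hline
Parameter set & SRE near the true volatility & Minimax regret\\\hline
inside $\{\lambda<0\}$ & stable & $\log n$\\
meeting $\{\lambda=0\}$ & neutral when $\lambda=0$ & $\sqrt n$\\
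inside $\{\lambda>0\}$ & unstable & $\log n$\\\hline
\end{tabular}
\end{center}
Thus non invertible models are learned at the same rate as invertible ones, and only the boundary between them is harder. There, a model with four parameters has a regret of the same order as the redundancy of the infinite dimensional class of renewal processes \citep{CS}.

Logarithmic regret of Bayes mixtures is classical for regular families \citep{Riss,CB}. Nonparametric schemes predict general stationary processes consistently, but without a rate \citep{MYA}. The closest quantitative work known to us is \citet{HJW}, who treat hidden Markov models with finitely many states and split the risk into a redundancy and a memory term. We use the same splitting. They bound both terms through the hidden chain, which is not possible here. The joint laws of states and observations under two parameters are typically singular, and the information that the observations carry about the initial state can grow linearly.

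Our argument rests on shadowing. A change of parameter may destroy each individual trajectory of the SRE, but it is compensated by a change of initial value, and this compensation nearly preserves volume. Shadowing through a right inverse of the linearized equation is a known technique, see \citet{CKP}. The obstruction caused by exponents near zero was studied by \citet{SGY}, and for random products by \citet{Tikh}. To our knowledge, the volume comparison of Lemma \ref{lem:shadow} and the resulting regret bounds are new.

Section \ref{sec:model} introduces the model, the regret and the linearized SRE. Section \ref{sec:main} proves the general bound. Section \ref{sec:eg} treats EGARCH models, and the Appendix contains the estimate on random matrix products used there.

\section{Volatility models without invertibility}\label{sec:model}
\subsection{The general volatility model}

The observations $X_t$ take values in a Euclidean space, the state $h_t$ in $\R^d$ and the parameter $\theta$ in $\R^k$. The model consists of a measurable map $\phi(h,x,\theta)\in\R^d$ and a measurable family of probability densities $q(\cdot\,|h,\theta)$. We also fix a prior probability density $\nu$ on $\R^d\times\R^k$.
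\begin{description}
\item[(ST)] The process $(h_t,X_t)_{t\in\Z}$ is stationary and ergodic, and $h_{t+1}=\phi(h_t,X_t,\theta_0)$. Given $(h_s,X_{s-1})_{s\le t}$, the variable $X_t$ has density $q(\cdot\,|h_t,\theta_0)$. The state $h_0$ has a Lebesgue density $\pi$.
\item[(RG)] There is a measurable function $K(h,x)\in[1,\infty]$ such that $K_t=K(h_t,X_t)$ satisfies $\E\log K_0<\infty$. Whenever $K=K(h,x)$ is finite, we have $\pi(h)\le K$, and on the closed ball of radius $1/K$ around $(h,\theta_0)$:
\begin{itemize}
\item $\phi(\cdot,x,\cdot)$ has a differential that is bounded by $K$ and $K$-Lipschitz;
\item $\log q(x|\cdot,\cdot)$ is finite and $K$-Lipschitz;
\item $\nu\ge1/K$.
\end{itemize}
\end{description}
Nothing is assumed away from the true trajectory, and $\theta_0$ need not be identifiable.

\subsection{The optimal forecast and the regret}

Write $X_s^t=(X_s,\dots,X_t)$ and let $P_n$ be the law of $X_1^n$. Let $p_t^\infty$ be the conditional density of $X_t$ given $X_{-\infty}^{t-1}$. A forecast $r$ is a sequence of conditional densities $r(\cdot\,|X_1^{t-1})$, and $r_n$ denotes the joint density of $X_1^n$ that they define.
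\begin{Def}
The regret of $r$ is $R_n(r)=\sum_{t=1}^n\E\,\KL\big(p_t^\infty\,\|\,r(\cdot\,|X_1^{t-1})\big)$.
\end{Def}
For an invertible Gaussian model and a centered Gaussian forecast, this is the cumulative excess quasi-likelihood loss over the true volatility. In general, Pinsker's inequality bounds the average squared total variation error of the forecast by $R_n(r)/(2n)$.

The forecast that we study is the mixture $m$ with joint densities
$$
m_n(x_1^n)=\iint\prod_{t=1}^nq(x_t|y_t,\theta)\,\nu(h,\theta)\,dh\,d\theta,\qquad y_1=h,\quad y_{t+1}=\phi(y_t,x_t,\theta).
$$
Define the mutual informations $J_n=I(X_{-\infty}^0;X_1^n)$ and $I_n=I(X_1^n;X_{n+1}^{2n})$. We use the chain rule, and the monotone convergence of relative entropy along increasing $\sigma$-fields \citep{Gray}.

\begin{Prop}\label{pr:dec}
Under {\bf (ST)}, every forecast satisfies
\begin{equation}\label{eq:dec}
R_n(r)=\KL(P_n\|r_n)+J_n,\qquad J_n=\sum_{j\ge1}2^{-j}I_{2^{j-1}n}.
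\end{equation}
If {\bf (RG)} also holds, then $J_n=o(n)$.
\end{Prop}
\begin{proof}
The first identity is the chain rule. Put $\rho_N=\KL(P_{Nn}\|P_n^{\otimes N})$. The increments $\rho_{N+1}-\rho_N=I(X_{1-Nn}^0;X_1^n)$ increase to $J_n$, so $\rho_N/N\to J_n$. Since $\rho_1=0$ and $\rho_{2N}=2\rho_N+I_{Nn}$, the second identity follows along $N=2^j$.

Restricting the integral defining $m_1$ to the ball in {\bf (RG)} gives $m_1(X_1)\ge cK_1^{-d-k-1}q(X_1|h_1,\theta_0)$. Therefore
$$
J_1\le I(h_1;X_1)\le\E\log\frac{q(X_1|h_1,\theta_0)}{m_1(X_1)}<\infty .
$$
Hence $J_t-J_{t-1}=J_1-I(X_0;X_{1-t}^{-1})$ decreases to zero.
\end{proof}

\subsection{The linearized SRE}

Let $A_t=D_h\phi(h_t,X_t,\theta_0)$, so that $\|A_t\|\le K_t$, and let $\Phi_{s,t}=A_{t-1}\cdots A_s$, with $\Phi_{s,s}$ the identity. For the norms of the exterior powers we write
$$
[s,t]_j=\|\wedge^j\Phi_{s,t}\|,\qquad [s,t]_0=1,\qquad [s,t]_{-1}=[s,t]_{d+1}=0.
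$$
The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ are defined by $\Lambda_j=\lambda_1+\dots+\lambda_j=\inf_nn^{-1}\E\log[0,n]_j$. Put $\Lambda^+=\max_{0\le j\le d}\Lambda_j\ge0$ and
$$
U_N=\max_{0\le j\le d}\ \max_{1\le s\le t\le N+1}\big(\log[s,t]_j-(t-s)\Lambda^+\big)\ge0.
$$
For $N\ge2$ consider the surjective operator
$$
L:\R^{dN}\to\R^{d(N-1)},\qquad L(v_1,\dots,v_N)=(v_{t+1}-A_tv_t)_{1\le t<N}.
$$
Let $s_N=\min_{|\xi|=1}|L^T\xi|>0$ be its smallest singular value. The quantity that governs the regret is
\begin{equation}\label{eq:Gamma}
\Gamma_N=\max\{N,\ K_1,\dots,K_N,\ 1/s_N\}.
\end{equation}
It is a function $\Gamma_N(h_1,X_1^N)$ of the initial state and the observations. We give this function the value $+\infty$ where one of the $K_t$ is infinite.

\begin{lem}\label{lem:ext}
Let $\xi_s\in\R^d$ and $r_s=\xi_s-A_s^T\xi_{s+1}$. For $t_0\le t\le t_1$ and $0\le u\le d$,
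\begin{align*}
|\xi_t|\,[t_0,t_1]_u\le{}&[t_0,t]_u\Big([t,t_1]_{u+1}|\xi_{t_1}|+\sum_{t\le s<t_1}[t,s]_{u+1}[s,t_1]_u|r_s|\Big)\\
&+[t,t_1]_u\Big([t_0,t]_{u-1}|\xi_{t_0}|+\sum_{t_0\le s<t}[t_0,s]_u[s,t]_{u-1}|r_s|\Big).
\end{align*}
\end{lem}
\begin{proof}
Choose unit vectors $a,b\in\wedge^u\R^d$ with $\langle b,\wedge^u\Phi_{t_0,t_1}a\rangle=[t_0,t_1]_u$. Set $a_s=\wedge^u\Phi_{t_0,s}a$ and $b_s=\wedge^u\Phi_{s,t_1}^Tb$, so that $\langle b_s,a_s\rangle=[t_0,t_1]_u$. Let $\iota_\xi$ be the adjoint of $\xi\wedge\cdot$. Both operators have norm at most $|\xi|$, and $\iota_\xi(\xi\wedge a)+\xi\wedge\iota_\xi a=|\xi|^2a$. Hence
$$
|\xi_t|\,[t_0,t_1]_u\le|a_t|\,|\xi_t\wedge b_t|+|b_t|\,|\iota_{\xi_t}a_t|.
$$
It remains to iterate the identities
$$
\xi_s\wedge b_s=\wedge^{u+1}A_s^T(\xi_{s+1}\wedge b_{s+1})+r_s\wedge b_s,\qquad
\iota_{\xi_{s+1}}a_{s+1}=\wedge^{u-1}A_s(\iota_{\xi_s}a_s-\iota_{r_s}a_s),
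$$
the first over $t\le s<t_1$ and the second over $t_0\le s<t$.
\end{proof}

\begin{Prop}\label{pr:lin}
Under {\bf (ST)} and {\bf (RG)},
$$
\E\log\Gamma_N\le2\log N+\E\max_{1\le t\le N}\log K_t+3\E U_N=o(N).
$$
\end{Prop}
\begin{proof}
Take $\xi=(\xi_2,\dots,\xi_N)$ and extend it by zero. Then $L^T\xi=(r_1,\dots,r_N)$, and the other $r_s$ vanish. Apply Lemma \ref{lem:ext} with $t_0=1$, $t_1=N+1$ and an index $u$ such that $\Lambda_u=\Lambda^+$. The boundary terms vanish, and each product of three norms is at most $\exp(3U_N+N\Lambda^+)$. Thus $1/s_N\le Ne^Y$, where
$$
Y=3U_N+N\Lambda^+-\log[1,N+1]_u\ge0.
$$
Since $\E\log[1,N+1]_u\ge N\Lambda^+$, we have $\E Y\le3\E U_N$. This proves the inequality.

The integrability of $\log K_0$ gives $\E\max_{t\le N}\log K_t=o(N)$. Cut an interval into blocks $[i\ell,(i+1)\ell)$ and at most $2\ell$ further points. This gives
$$
\E U_N\le\frac N\ell\sum_{j=0}^d\E\big(\log[0,\ell]_j-\ell\Lambda^+\big)^++2d\ell\,\E\max_{t\le N}\log K_t.
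$$
Each expectation in the sum is $o(\ell)$, by Kingman's subadditive ergodic theorem and the uniform integrability of $\ell^{-1}\sum_{t<\ell}\log K_t$. Let $N\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Forecasting without invertibility}\label{sec:main}
\subsection{Shadowing and volume}

This subsection is deterministic. Fix $N\ge2$ and observations $x=x_1^N$. A perturbation is a sequence $\omega=(\vartheta_t,u_t)_{t\le N}$ in $\R^k\times\R^d$, and its size is $|\omega|=\max_t\max(|\vartheta_t-\theta_0|,|u_t|)$. Its orbit $y^\omega(h)\in\R^{dN}$ and its likelihood are
$$
y_1^\omega=h,\qquad y_{t+1}^\omega=\phi(y_t^\omega,x_t,\vartheta_t)+u_t,\qquad Q^\omega(z)=\prod_{t=1}^Nq(x_t|z_t,\vartheta_t).
$$
The superscript $0$ refers to the perturbation of size zero. Let $\mu^\omega$ be the image of the Lebesgue measure on $\R^d$ under $h\mapsto y^\omega(h)$. Given $G\ge N$, put
$$
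\eta=\frac1{100dG^3},\qquad\varepsilon=\frac\eta{8G^3},\qquad\mathcal Y=\{y^0(h):\Gamma_N(h,x)\le G\}.
$$
Let $\mathcal T$ be the union of the open Euclidean balls $B(y,\eta)$ with $y\in\mathcal Y$.

\begin{lem}\label{lem:shadow}
If $|\omega|\le\varepsilon$, then $\displaystyle\int_{\mathcal Y}Q^0\,d\mu^0\le4^{d+2}\int_{\mathcal T}Q^\omega\,d\mu^\omega$.
\end{lem}
\begin{proof}
Fix $y\in\mathcal Y$. The $\omega$-orbits are the zeros of
$$
H^\omega(z)=\big(z_{t+1}-\phi(z_t,x_t,\vartheta_t)-u_t\big)_{t<N},
$$
and $L=DH^0(y)$. Let $P$ be a $d\times dN$ matrix whose rows form an orthonormal basis of $\ker L$, and let $\Xi$ be the square matrix obtained by stacking $P$ over $L$. Then $\|\Xi^{-1}\|\le G$. On the closed ball of radius $8\eta$ around $y$ define
$$
\Psi(z)=\Xi^{-1}\big(P(z-y),H^\omega(z)\big).
$$
By {\bf (RG)}, $|H^\omega(y)|\le2G^2\varepsilon$ and $\|DH^\omega(z)-L\|\le9G\eta$ on this ball. Consequently
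$$
|\Psi(y)|\le\eta/4,\qquad\|D\Psi-I\|\le\frac{0.09}{dN},\qquad\frac12\le|\det D\Psi|\le2.
$$

For $v\in\R^d$ with $|v|<3\eta$, the map $z\mapsto z-\Psi(z)+P^Tv$ is a contraction of the ball. Its fixed point $z(v)$ is the unique $\omega$-orbit in the ball with $P(z-y)=v$. It depends on $v$ in a $C^1$ way, and
$$
|v|\le|z(v)-y|\le(|v|+\eta/4)/0.91.
$$
The first coordinate $z_1(v)$ is injective in $v$, because it determines the orbit. The chart $z\mapsto(z_1,H^\omega(z))$ has Jacobian $1$, while the chart $z\mapsto(P(z-y),H^\omega(z))$ has Jacobian $\det\Xi\,\det D\Psi$. Comparing them gives $|\det D_vz_1|=|\det\Xi\,\det D\Psi|^{-1}$. With $V_d$ the volume of the unit ball of $\R^d$, we obtain
$$
\mu^\omega(B(y,\eta))\ge\frac{V_d(\eta/2)^d}{2|\det\Xi|},\qquad
\mu^\omega(B(y,2\eta))\le\frac{2V_d(2\eta)^d}{|\det\Xi|}.
$$
These bounds also hold for the zero perturbation, with the same $\Xi$. Therefore
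\begin{equation}\label{eq:vol}
\mu^\omega(B(y,\eta))\ge4^{-d-1}\mu^0(B(y,2\eta)).
\end{equation}

For $z\in B(y,\eta)$ we have $|\log Q^\omega(z)-\log Q^0(y)|\le2NG\eta\le1$. Average over this ball with respect to $\mu^\omega$, integrate in $y$ and apply Fubini's theorem:
$$
\int_{\mathcal Y}Q^0d\mu^0\le e\int_{\mathcal T}Q^\omega(z)\Big[\int_{\mathcal Y\cap B(z,\eta)}\frac{\mu^0(dy)}{\mu^\omega(B(y,\eta))}\Big]\mu^\omega(dz).
$$
If $y\in B(z,\eta)$, then $B(z,\eta)\subset B(y,2\eta)$. So the bracket is at most $4^{d+1}$ by \eqref{eq:vol}.
\end{proof}

The last step never counts orbits. This matters because the SRE is not injective, and very many distant orbits may contribute to the likelihood.

\subsection{The regret of the mixture}

\begin{Theo}\label{th:main}
Assume {\bf (ST)} and {\bf (RG)}. Then $R_n(m)=o(n)$. Moreover, with $C$ depending only on $d$ and $k$,
\begin{equation}\label{eq:main}
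J_n\le R_n(m)\le C\sum_{j\ge1}2^{-j}\,\E\log\Gamma_{2^jn}.
\end{equation}
In particular, $R_n(m)=O(\sqrt n)$ if $\E K_0^a<\infty$ for some $a>0$ and $\E U_N=O(\sqrt N)$.
\end{Theo}
\begin{proof}
Let $N=2n$. Consider the perturbations with $\vartheta_t=\theta'$ for $t\le n$, $\vartheta_t=\theta''$ for $t>n$, $u_n=u$, and all other $u_t$ zero. Choosing a new initial state at time $n+1$ amounts to choosing $u$, so
$$
m_n(x_1^n)m_n(x_{n+1}^N)=\int\!\Big[\int\nu(z_1,\theta')\nu(z_{n+1},\theta'')Q^\omega(z)\,\mu^\omega(dz)\Big]d\theta'd\theta''du.
$$
Restrict the integrals to $|\omega|\le\varepsilon$ and $z\in\mathcal T$, where both prior densities are at least $1/G$. The joint density of $(h_1,X_1^N)$ is $p(h,x)=\pi(h)Q^0(y^0(h))$, and $\pi(h)\le G$ when $\Gamma_N(h,x)\le G$. Lemma \ref{lem:shadow} thus gives, for every $G\ge N$,
$$
\int_{\Gamma_N\le G}p(h,x)\,dh\le C_1G^{3+6(2k+d)}\,m_n(x_1^n)m_n(x_{n+1}^N).
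$$
Sum over the sets $2^i\le\Gamma_N<2^{i+1}$, $i\ge1$. For a large enough $C_2=C_2(d,k)$ we get
\begin{equation}\label{eq:point}
\int p(h,x)\,\Gamma_N(h,x)^{-C_2}\,dh\le m_n(x_1^n)m_n(x_{n+1}^N).
\end{equation}

Let $r$ be a density and $\chi\ge0$ a function with $\int p(h,x)\chi(h,x)dh\le r(x)$. Jensen's inequality, applied conditionally on $X_1^N$, gives
\begin{equation}\label{eq:jensen}
\KL(P_N\|r)\le-\E\log\chi(h_1,X_1^N).
\end{equation}
Taking $\chi=\Gamma_N^{-C_2}$, we conclude that
$$
I_n+2\,\KL(P_n\|m_n)=\KL(P_{2n}\|m_n\otimes m_n)\le C_2\,\E\log\Gamma_{2n}.
$$
With \eqref{eq:dec} this proves \eqref{eq:main}. By Propositions \ref{pr:dec} and \ref{pr:lin}, both $J_n$ and $\KL(P_n\|m_n)$ are $o(n)$. The last assertion follows from Proposition \ref{pr:lin} and $\E\max_{t\le N}\log K_t\le a^{-1}\log(N\E K_0^a)$.
\end{proof}

\begin{rem}
If $d=1$ and $\lambda_1$ is finite, then $U_N\le2\max_{t\le N}|\sum_{s=1}^t(\log|A_s|-\lambda_1)|$. The condition on $U_N$ is then the usual maximal inequality for a stationary sum. In any dimension, the increments of $J_n$ decrease. So keeping only the last $n-1$ observations costs the optimal forecast at most $J_n/n$ per step. The optimal forecast forgets the remote past even when the SRE does not.
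\end{rem}

\begin{rem}\label{rem:mis}
The proof of \eqref{eq:point} does not use that $q$ is the true density. Let $\tilde q$ satisfy {\bf (RG)} with the same $K$, and let $\tilde m$ be its mixture. Multiplying $\chi$ by $\prod_t\tilde q/q$ shows that $\tilde m$ obeys the upper bound in \eqref{eq:main}, with the additional term $n\,\E\,\KL(q(\cdot\,|h_0,\theta_0)\|\tilde q(\cdot\,|h_0,\theta_0))$. Mixing countably many such families with weights $p_i$ attains the bound for the $i$th one up to $\log(1/p_i)$. Hence the innovation density need not be known exactly.
\end{rem}

\section{Applications to EGARCH type models}\label{sec:eg}
\subsection{EGARCH models of any order}

Nelson's model of order $d$ is $X_t=\sigma_tZ_t$ with
$$
\log\sigma_t^2=\alpha+\sum_{i=1}^d\beta_i\log\sigma_{t-i}^2+\sum_{i=1}^d\psi_ig(Z_{t-i}),\qquad g(z)=\gamma z+\delta|z|.
$$
Unequal orders are obtained by setting coefficients to zero. Let $B$ be the matrix with first column $\beta$, ones on the superdiagonal and zeros elsewhere. The state form is $\log\sigma_t^2=e_1^Th_t$, with $h_{t+1}=\alpha e_1+Bh_t+\psi g(Z_t)$. For $\theta=(\alpha,\beta,\psi,\gamma,\delta)$ and an innovation density $f$, we therefore have
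$$
\phi(h,x,\theta)=\alpha e_1+Bh+\psi g(x)e^{-e_1^Th/2},\qquad q(x|h)=e^{-e_1^Th/2}f\big(xe^{-e_1^Th/2}\big).
$$
\begin{description}
\item[(IN)] The $Z_t$ are iid with $\E Z_0^2=1$. Their density $f$ is bounded, positive, continuous and $C^1$ outside $0$, with $|zf'(z)|\le c_f(1+|z|)^{c_f}f(z)$.
\item[(EG)] The set $\Theta$ is compact. At each of its points, $B$ has spectral radius less than one, the vectors $\psi,B\psi,\dots,B^{d-1}\psi$ are linearly independent, and $|\gamma|\ne|\delta|$.
\end{description}
Gaussian, Student and generalized error innovations satisfy {\bf (IN)}. The independence condition is the usual absence of a common root of $z^d-\sum_i\beta_iz^{d-i}$ and $\sum_i\psi_iz^{d-i}$. Both $\delta>|\gamma|$ and $\delta<|\gamma|$ are allowed. We take $\nu(h,\theta)$ proportional to $(1+|h|+|\theta|)^{-d-k-1}$, with $k=2d+3$. The forecast $m$ then depends only on $d$ and $f$.

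\begin{Theo}\label{th:eg}
Assume {\bf (IN)} and {\bf (EG)}, and let $n\ge2$.
\begin{enumerate}
\item[(i)] For all $\theta_0\in\Theta$ we have $R_n(m)\le C\sqrt n$, with $C$ depending only on $\Theta$ and $f$.
\item[(ii)] If $\theta_0\in\Theta$ and $\min_i|\lambda_i|\ge\kappa>0$, then $R_n(m)\le C\log n$, with $C$ depending only on $\Theta$, $f$ and $\kappa$.
\end{enumerate}
\end{Theo}
\begin{proof}
All constants below are uniform on $\Theta$. The stationary state is $h_t=\sum_{i\ge0}B^i(\alpha e_1+\psi g(Z_{t-1-i}))$, and it is bounded in $L^2$. The variable $g(Z_0)$ has a bounded density because $|\gamma|\ne|\delta|$. The first $d$ terms of the series and {\bf (EG)} then show that $\pi$ is bounded. So {\bf (ST)} holds. Differentiation gives {\bf (RG)} with $K_t=C(1+|h_t|+|Z_t|)^C$, and $\E K_0^a\le C$ for some $a>0$.

The matrices
$$
A_t=B-w_t\psi e_1^T,\qquad w_t=g(Z_t)/2,
$$
are iid. As $\psi e_1^T$ has rank one, each $\wedge^jA_t$ is affine in $w_t$. Lemma \ref{lem:mat} of the Appendix therefore applies to every exterior power.

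(i) Fix $j$, and put $W([s,t))=\log[s,t]_j-(t-s)\Lambda^+$. This function of an interval is subadditive. Lemma \ref{lem:mat}(a), with $s=s_0/\sqrt{|I|}$, gives $\E\exp(s_0W(I)^+/\sqrt{|I|})\le C$ for every nonempty interval $I$. Let $M=\lceil\log_2N\rceil$. The maximum of $W^+$ over the $2^{M-l}$ dyadic subintervals of $[1,2^M+1)$ of length $2^l$ has expectation at most $C2^{l/2}(1+M-l)$. Every interval is a disjoint union of dyadic ones, with at most two of each length. Hence
$$
\E U_N\le C\sum_{l=0}^M2^{l/2}(1+M-l)\le C\sqrt N,
$$
and Proposition \ref{pr:lin} and \eqref{eq:main} conclude.

(ii) We may assume $\kappa\le1$. Let $u$ be the number of positive exponents. Then $\Lambda_u=\Lambda^+$, and $\Lambda_j\le\Lambda^+-\kappa$ for $j\ne u$. For each $t$ and $\ell$, Lemma \ref{lem:mat} and Chernoff's bound show that the following inequalities hold with probability at least $1-Ce^{-c\ell}$:
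\begin{gather*}
[t-\ell,t]_u,\ [t,t+\ell]_u\le e^{\ell(\Lambda^++\kappa/8)},\qquad
[t-\ell,t]_{u-1},\ [t,t+\ell]_{u+1}\le e^{\ell(\Lambda^+-7\kappa/8)},\\
[t-\ell,t+\ell]_u\ge e^{\ell(2\Lambda^+-\kappa/4)},\qquad\prod_{|s-t|\le\ell}(1+\|A_s\|)\le e^{C\ell}.
\end{gather*}
Suppose that they hold for all $1\le t\le N$. Take $\xi$ as in Proposition \ref{pr:lin}, and choose $t$ maximizing $|\xi_t|$. Lemma \ref{lem:ext} on the window $[t-\ell,t+\ell]$ gives
$$
|\xi_t|\le2e^{-\kappa\ell/2}|\xi_t|+e^{C\ell}|L^T\xi|.
$$
For $\ell$ larger than a constant, the first term can be absorbed. Thus $\P(1/s_N>2\sqrt Ne^{C\ell})\le CNe^{-c\ell}$. Together with $\E K_0^a\le C$, this yields
\begin{equation}\label{eq:tail}
\P(\Gamma_N>G)\le CN^CG^{-c},\qquad G\ge1.
\end{equation}
So $\E\log\Gamma_N\le C\log N$, and \eqref{eq:main} concludes.
\end{proof}

\subsection{A forecast computable in polynomial time}

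When an exponent is positive, the integral defining $m$ involves exponentially small scales in the initial state. This can be avoided by adding a little noise to the SRE, in the spirit of Ulam's discretization of a dynamical system.

Fix the horizon $n\ge2$ and an integer $b$. Put $G=n^b$, $M=G^7$ and $\tau=M^{-2}$. In any dimension, the grid is the set of points of $[-M,M]$ in each coordinate whose coordinates lie in $\tau\Z$, and $\lfloor z\rceil$ denotes the nearest point with coordinates in $\tau\Z$. Draw $\theta$ and $\zeta_1$ uniformly from their grids. Then draw $X_t$ from $q(\cdot\,|\zeta_t)$ and set
$$
\zeta_{t+1}=\lfloor\phi(\zeta_t,X_t,\theta)\rceil+\tau\epsilon_t,
$$
where $\epsilon_t$ is uniform on $\{-M,\dots,M\}^d$. A state outside the grid is replaced by $0$. Let $m^\circ_n$ be the resulting density of $X_1^n$, and put
$$
r^\circ_n=\tfrac12\big(m_n^\circ+f_0^{\otimes n}\big),\qquad f_0(x)=\frac1{4|x|(1+|\log|x||)^2}.
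$$
The pair $(\theta,\zeta_t)$ takes $n^{O(b)}$ values. So the forward recursion for hidden Markov chains computes the forecasts with $n^{O(b)}$ arithmetic operations, roundings and evaluations of $\phi$, $q$ and $f_0$.

\begin{Prop}\label{pr:poly}
In the setting of Theorem \ref{th:eg}(ii), there are $b$ and $C$, depending only on $\Theta$, $f$ and $\kappa$, such that $R_n(r^\circ)\le C\log n$.
\end{Prop}
\begin{proof}
By \eqref{eq:tail}, choose $b$ so large that $\P(\Gamma_n>G)\le n^{-2}$ and that $G$ exceeds the constants needed below. Condition on the grid parameter $\theta'$ nearest to $\theta_0$, whose probability is at least $n^{-C}$. Let $z_t$ be uniform on the cell of $\zeta_t$, and take $\mathcal T$ from Lemma \ref{lem:shadow} with $N=n$.

On $\mathcal T$ we have $|z_t|\le G+1$, and the density of $z_1$ is at least $n^{-C}$. Rounding $z_t$ changes the likelihood by a factor at most $e$, and changes $\phi$ by at most $\sqrt dG\tau/2$. Hence the transition density of $z_{t+1}$ is at least $(\tau(2M+1))^{-d}$ whenever each coordinate of $u_t=z_{t+1}-\phi(z_t,x_t,\theta')$ is at most $\tau(M-\sqrt dG)$ in absolute value. Such $u_t$, together with $\vartheta_t=\theta'$, form a perturbation of size at most $\varepsilon$. Change variables from $z$ to $(z_1,u_1,\dots,u_{n-1})$ and apply Lemma \ref{lem:shadow}:
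$$
m_n^\circ(x)\ge n^{-C}\Big(\frac{2M-2\sqrt dG}{2M+1}\Big)^{dn}\int_{\mathcal Y}Q^0d\mu^0\ge n^{-C'}\int_{\Gamma_n\le G}p(h,x)\,dh.
$$
We can therefore apply \eqref{eq:jensen} with $2\chi=n^{-C'}$ on $\{\Gamma_n\le G\}$, and $2\chi=\prod_tf_0(X_t)/q(X_t|h_t)$ elsewhere. The variable $\log^+(q(X_0|h_0)/f_0(X_0))$ is bounded in $L^2$. By the Cauchy--Schwarz inequality,
$$
\KL(P_n\|r_n^\circ)\le C\log n+Cn\,\P(\Gamma_n>G)^{1/2}\le C\log n.
$$
Finally $J_n\le R_n(m)\le C\log n$, and \eqref{eq:dec} concludes.
\end{proof}

\subsection{The minimax regret in the EGARCH(1,1) model}

Take $d=1$ and $\psi=1$, so that $\theta=(\alpha,\beta,\gamma,\delta)$ and $A_t=\beta-g(Z_t)/2$. The exponent $\lambda$ is given by \eqref{eq:lambda}. It is continuous on $\{|\gamma|\ne|\delta|\}$, by uniform integrability. On each ray in $(\gamma,\delta)$ within this set, it is negative near the origin and tends to $+\infty$, so it vanishes somewhere. For Gaussian innovations and $\beta=\gamma=0$, this happens at $\delta\approx3.8$.

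\begin{Theo}\label{th:low}
Assume {\bf (IN)} and {\bf (EG)}. If $\lambda=0$ at $\theta_0\in\Theta$, there is $c>0$ such that, for large $n$, every forecast satisfies $R_n(r)\ge c\sqrt n$, even if it knows $\theta_0$. If $\Theta$ has nonempty interior in $\R^4$, then
$$
\inf_r\sup_{\theta_0\in\Theta}R_n(r)\asymp
\begin{cases}\sqrt n&\text{if $\lambda$ vanishes somewhere on $\Theta$},\\ \log n&\text{otherwise},\end{cases}
$$
and $m$ attains this order.
\end{Theo}
\begin{proof}
The upper bounds are in Theorem \ref{th:eg}. For the logarithmic lower bound, let $\alpha$ be uniform on a segment of $\Theta$ along which the other coordinates are fixed. An affine function of $n^{-1}\sum_t\log X_t^2$ estimates $\alpha$ with mean squared error $O(1/n)$. Gaussian laws maximize entropy for a given variance, so $I(\alpha;X_1^n)\ge\frac12\log n-C$. For every $r$, this is a lower bound for the average of $\KL(P_n\|r_n)$ over $\alpha$.

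Assume from now on that $\lambda=0$. Then $S_t=\log|\Phi_{1,t}|$ is a centered random walk with finite positive variance. The variables $Y_s=(1+|Z_s|)^{c_f+1}(1+1/|A_s|)$ are iid and have a finite moment of some positive order.

\smallskip\noindent{\it Step 1: distortion.}
Keep the observations fixed, and let $y_s(h)$ be the orbit of $h$ under $\theta_0$. There is $c_1\in(0,1/2]$ such that, if
\begin{equation}\label{eq:tube}
\tau\sum_{s=1}^n|\Phi_{1,s}|Y_s\le c_1,
\end{equation}
then for $|h-h_1|\le\tau$ and $t\le n+1$,
\begin{equation}\label{eq:dist}
\frac12\le\frac{y_t'(h)}{\Phi_{1,t}}\le2,\qquad\Big|\sum_{s=1}^n\log\frac{q(X_s|y_s(h))}{q(X_s|h_s)}\Big|\le1.
\end{equation}
Indeed, suppose that the first bound holds on the whole interval $|h-h_1|\le\tau$, up to time $t\le n$. Then $|y_s(h)-h_s|\le2\tau|\Phi_{1,s}|\le1$ for $s\le t$. The derivative of $\phi$ at $y_s(h)$ differs from $A_s$ by a relative error at most $C\tau|\Phi_{1,s}|Y_s$. These errors sum to at most $Cc_1\le1/2$, which gives the first bound at time $t+1$. By {\bf (IN)}, the $s$th term in the second bound is also at most $C\tau|\Phi_{1,s}|Y_s$.

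\smallskip\noindent{\it Step 2: the benchmark is $p_t^\infty=q(\cdot\,|h_t)$.}
Choose $\tau$ with equality in \eqref{eq:tube}. Doob's inequality gives $\E\log(1/\tau)=O(\sqrt n)$. Let $r$ be the mixture over the initial state with a Cauchy prior and with $\theta_0$ known. By \eqref{eq:dist}, $r_n(X_1^n)\ge c\tau(1+|h_1|)^{-2}\prod_sq(X_s|h_s)$. Therefore
$$
n\,\E\,\KL\big(q(\cdot\,|h_0)\|p_0^\infty\big)\le\sum_{t=1}^n\E\,\KL\big(q(\cdot\,|h_t)\|r(\cdot\,|X_1^{t-1})\big)=O(\sqrt n),
$$
where the inequality holds because $p_t^\infty$ is optimal among all forecasts based on the past. So the left side vanishes.

\smallskip\noindent{\it Step 3: there are at least $c\sqrt n$ expanding times on average.}
Put $W_t=\sum_{1\le s<t}Y_s/|\Phi_{s,t}|$. We claim that, for some $M$ and all large $n$,
\begin{equation}\label{eq:count}
\sum_{t=2}^n\P(W_t\le M)\ge c\sqrt n.
\end{equation}
We use ladder epochs, as is customary for critical SREs \citep{BBE}. Let $1=T_0<T_1<\cdots$ be the strict ascending ladder epochs of $(S_t)$. For a centered walk with finite positive variance, $\P(T_1>j)\le Cj^{-1/2}$ \citep[XII.7 and XVIII.5]{Feller}. We have
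$$
W_{T_{i+1}}=e^{-H_i}W_{T_i}+V_i,\qquad W_{T_0}=0,
$$
with iid pairs $(H_i,V_i)$, $H_i>0$ and $V_0\le\sum_{s<T_1}Y_s$. For large $b$,
$$
\P(V_0>j^b)\le\P(T_1>j)+j\,\P(Y_1>j^{b-1})\le Cj^{-1/2}.
$$
Hence $\E\log^+V_0<\infty$, and each $W_{T_i}$ is stochastically dominated by the a.s.\ finite series $\sum_jV_je^{-H_0-\dots-H_{j-1}}$. Choose $M$ with $\P(W_{T_i}>M)\le1/4$ for all $i$. Truncating the increments of $(T_i)$ at $n$ and using Markov's inequality gives $\P(T_i>n)\le Ci/\sqrt n$. This is at most $1/4$ for $i\le\sqrt n/(4C)$, and \eqref{eq:count} follows.

\smallskip\noindent{\it Step 4: each expanding time costs a constant.}
The density of $g(Z_0)$ has a bounded lower semicontinuous version, and so does $\pi$ by Fatou's lemma. Thus $\pi$ lies between two positive constants on some interval. Let $I$ be the middle third of that interval, and put $\eta=\min(c_1,|I|)/M$.

Fix a forecast $r$, a time $t\ge2$ and observations $x=x_1^{t-1}$. Let $p(h,x)$ be the joint density of $(h_1,X_1^{t-1})$, and put
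$$
\mathcal K(h)=\KL\big(q(\cdot\,|y_t(h))\|r(\cdot\,|x)\big),\qquad E_x=\{h\in I:W_t(h,x)\le M\}.
$$
For $h\in E_x$, take $\tau=\eta/|\Phi_{1,t}|$. Then \eqref{eq:tube} holds at $(h,x)$ with $n=t-1$, and $\tau\le\eta W_t\le|I|$. By \eqref{eq:dist}, $p(\cdot,x)$ varies by at most a constant factor on $I_h=(h-\tau,h+\tau)$. Moreover,
$$
\eta/2\le|y_t(h'+\tau)-y_t(h')|\le2\eta\qquad\text{for }h-\tau<h'<h.
$$
The total variation distance between $q(\cdot\,|y)$ and $q(\cdot\,|y')$ is a continuous function of $y-y'$ that vanishes only at $0$. The triangle and Pinsker inequalities therefore give $\mathcal K(h')+\mathcal K(h'+\tau)\ge c$. Consequently
$$
\int_{I_h}\mathcal K(h')p(h',x)\,dh'\ge c\int_{I_h}p(h',x)\,dh'.
$$
Every compact subset of $E_x$ is covered by finitely many intervals $I_h$, with no point in more than two of them. By inner regularity, $\int\mathcal K\,p\,dh\ge(c/2)\int_{E_x}p\,dh$. Integrate over $x$, and use Step 2 and the independence of $h_1$ and $W_t$:
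$$
\E\,\KL\big(p_t^\infty\|r(\cdot\,|X_1^{t-1})\big)\ge\frac c2\,\P(h_1\in I)\,\P(W_t\le M).
$$
Summing over $t$ and using \eqref{eq:count} completes the proof.
\end{proof}

\section*{Appendix: deviations of products of affine random matrices}

The following lemma needs neither irreducibility nor invertible matrices, and this is why Theorem \ref{th:eg} is uniform. Its last step adapts ideas on the joint spectral radius from \citet{Bochi} and \citet{BN}.

\begin{lem}\label{lem:mat}
Let $w_t$ be iid, with density at most $c_0$ and $\E|w_1|\le c_0$. Let $M_t=M'+w_tM''$, where $M'$ and $M''$ are $D\times D$ matrices of norm at most $c_0$. Put $F_n=\log\|M_n\cdots M_1\|$ and $\lambda=\inf_n\E F_n/n$. There are $s_0,C>0$, depending only on $c_0$ and $D$, such that for $0<s\le s_0$:
\begin{enumerate}
\item[(a)] $\E e^{s(F_n-n\Lambda)}\le e^{Cs\sqrt n+Cs^2n}$ for every $\Lambda\ge\max(\lambda,-1)$;
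\item[(b)] $\E e^{-s(F_n-n\lambda)}\le e^{Cs^2n}$ if $\lambda>-\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
{\it Step 1: one factor.} Let $u,v$ be vectors and $N$ a seminorm with $\rho=\max(N(u),N(v))>0$. Then $N(u+w_1v)\le\rho(1+|w_1|)$. We also have
$$
\P\big(N(u+w_1v)\le\epsilon\rho\big)\le C\sqrt\epsilon,\qquad0<\epsilon\le1/2.
$$
Indeed, if $N(v)\ge\sqrt\epsilon\rho$, the event confines $w_1$ to an interval of length $2\sqrt\epsilon$. Otherwise $N(u)=\rho$, and the event forces $|w_1|\ge1/(2\sqrt\epsilon)$. Hence
\begin{equation}\label{eq:one}
\E\exp\big(\tfrac14|\log(N(u+w_1v)/\rho)|\big)\le C.
\end{equation}

\smallskip\noindent{\it Step 2: concentration.} The product $Y=M_m\cdots M_1$ is a polynomial, affine in each $w_t$. Let $c_I$ be its matrix coefficients, $V$ their span, and $N$ a seminorm that does not vanish on $V$. Applying \eqref{eq:one} to one variable at a time shows that $\log N(Y)$ is integrable, and that
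\begin{equation}\label{eq:coef}
\big|\E\log N(Y)-\log\max_IN(c_I)\big|\le Cm.
\end{equation}
The $t$th Doob martingale increment of $\log N(Y)$ is a conditional expectation of the change caused by resampling $w_t$. By \eqref{eq:one} and Jensen's inequality, these increments have uniformly bounded conditional exponential moments of order $1/4$. Therefore
\begin{equation}\label{eq:conc}
\E\exp\big(s(\log N(Y)-\E\log N(Y))\big)\le e^{Cs^2m},\qquad|s|\le s_0.
\end{equation}
Since $\E F_n\ge n\lambda$, this proves (b). For (a), it remains to show that $e_n=(\E F_n-n\Lambda)^+$ is at most $C\sqrt n$.

\smallskip\noindent{\it Step 3: reduction to a finite set.} Suppose that $V\ne\{0\}$, and let $r=\dim V\le D^2$. By \eqref{eq:coef}, the set of linear forms $l$ on $V$ with $\E\log|l(Y)|\le0$ is bounded and spans the dual of $V$. Choose $l_1,\dots,l_r$ in this set whose determinant is, in absolute value, at least half of the supremum. Let $S_1,\dots,S_r\in V$ be the dual basis. Replacing $l_i$ by $l$ multiplies the determinant by $l(S_i)$. By homogeneity, every form $l$ therefore satisfies
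$$
|l(S_i)|\le2\exp\E\log|l(Y)|.
$$
By the Hahn--Banach theorem, the same inequality holds with any seminorm $N$ in place of $|l|$. In the other direction, $N(Y)\le\max_iN(S_i)\sum_i|l_i(Y)|$, and $\E\log\sum_i|l_i(Y)|\le C\sqrt m$ by \eqref{eq:conc}. Thus, for every seminorm,
$$
\log\max_iN(S_i)-C\sqrt m\le\E\log N(Y)\le\log\max_iN(S_i)+C\sqrt m.
$$
Let $\|S^J\|$ be the largest norm of a product of $J$ matrices $S_i$. Apply the last display to $J$ independent blocks of length $m$, one at a time:
\begin{equation}\label{eq:jsr}
\log\|S^J\|-CJ\sqrt m\le\E F_{Jm}\le\log\|S^J\|+CJ\sqrt m.
\end{equation}

\smallskip\noindent{\it Step 4: a recursion over scales.} The matrix $T=\sum_iS_i\otimes S_i$ satisfies
$$
\|S^J\|^2/D\le\|T^J\|\le r^J\|S^J\|^2.
$$
Use \eqref{eq:jsr}, first with $J\to\infty$ and then with $J=1$. It shows that $T$ has spectral radius at most $\rho=\exp(2m\Lambda+C\sqrt m)$, and that $\|T\|\le\rho e^{2e_m}$.

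In a Schur basis, $T$ is the sum of a diagonal matrix of norm at most $\rho$ and a strictly triangular matrix of norm at most $2\rho e^{2e_m}$. In the expansion of $T^J$, the terms with $D^2$ or more strictly triangular factors vanish. So $\|T^J\|\le C_J\rho^Je^{2D^2e_m}$, and \eqref{eq:jsr} gives
$$
e_{Jm}\le D^2e_m+C_J\sqrt m.
$$
This also holds when $V=\{0\}$, since then $e_{Jm}=0$. With $J=4D^4$ it becomes
$$
\frac{e_{Jm}}{\sqrt{Jm}}\le\frac12\,\frac{e_m}{\sqrt m}+C.
$$
As $e_1\le C$, we get $e_m\le C\sqrt m$ for all powers $m$ of $J$. The sequence $(e_n)$ is subadditive, so expanding $n$ in base $J$ gives $e_n\le C\sqrt n$ for every $n$.
\end{proof}

\end{document}
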